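\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newenvironment{cproof}
{\begin{proof}\renewcommand{\qedsymbol}{$\diamond$}}
{\end{proof}}

\newcommand{\Aa}{\overline{A}}

\begin{document}

\title{A short proof that chromatic number $3t$\\ forces a $K_t$ immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gauthier, Le, and Wollan proved that chromatic number at least $3.54t+4$ forces an immersion of $K_t$. We give a short proof that chromatic number at least $3t$ already forces a strong immersion of $K_t$. The main step is to show that minimum degree at least $5t$ does so. The only result used without proof is Tutte's theorem on perfect matchings.
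\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{Coloring and clique minors}

Throughout, graphs are finite, simple, and have at least one vertex, and $t$ is a positive integer. Must a graph that needs many colors contain a large clique in some relaxed sense? The best-known form of this question is Hadwiger's conjecture \cite{Had} from 1943, which predicts a $K_t$ minor in every graph of chromatic number at least $t$. It holds for $t\le 6$ (see \cite{RST}), while a recent preprint \cite{OAI} announces counterexamples for large $t$. We study the corresponding question for immersions.

\subsection{Clique immersions}

An \emph{immersion} of a graph $H$ in a graph $G$ consists of
\begin{itemize}
\item distinct vertices $\pi(v)$ of $G$, for $v\in V(H)$, called the \emph{branch vertices}; and
\item pairwise edge-disjoint paths of $G$, one joining $\pi(u)$ to $\pi(v)$ for each edge $uv$ of $H$.
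\end{itemize}
If no branch vertex is an internal vertex of one of the paths, the immersion is \emph{strong}, and we say that $G$ \emph{strongly immerses} $H$. This relation is transitive, as one sees by concatenating paths and shortening the resulting trails to paths.

The following conjecture is due to Lescure and Meyniel. Abu-Khzam and Langston \cite{AL} independently posed the version in which the immersion need not be strong.

\begin{conjecture}[\cite{LM}]\label{conj:main}
If $\chi(G)\ge t$, then $G$ strongly immerses $K_t$.
\end{conjecture}

The version of \cite{AL} is known for $t\le 7$ \cite{LM,DKMO}. For graphs with no stable set of size three it was recently proved by Dahlke \cite{Dah}, and Deng and Wu \cite{DW} then proved Conjecture~\ref{conj:main} itself for that class.

For arbitrary graphs, the known linear bounds rest on minimum degree. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar, and Scheide \cite{DDFMMS} obtained a strong immersion of $K_t$ from minimum degree $200t$, and Dvo\v{r}\'ak and Yepremyan \cite{DY} lowered this to $11t+7$. Gauthier, Le, and Wollan \cite{GLW} reached $7t+7$ for immersions that need not be strong. From this and a detailed study of Kempe chains they derived the following bound, which to our knowledge has not been improved.

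\begin{theorem}[Gauthier--Le--Wollan, \cite{GLW}]\label{thm:GLW}
If $\chi(G)\ge 3.54t+4$, then $G$ contains an immersion of $K_t$.
\end{theorem}

We give a much shorter proof, which also improves both bounds of \cite{GLW} and yields strong immersions.

\begin{theorem}\label{thm:degree}
If $G$ has minimum degree at least $5t$, then $G$ strongly immerses $K_t$.
\end{theorem}

\begin{theorem}\label{thm:chromatic}
If $\chi(G)\ge 3t$, then $G$ strongly immerses $K_t$.
\end{theorem}

Theorem~\ref{thm:chromatic} contains Theorem~\ref{thm:GLW} for every $t$.

The plan for Theorem~\ref{thm:degree} comes from \cite{DDFMMS}. One tries to eliminate vertices by pairing up their non-adjacent neighbors, and each failure enlarges a set $A$ of vertices having many neighbors in a common set $B$. From \cite{DDFMMS} we also take the rule that $B$ may lose two vertices for each vertex gained by $A$. Ordering $A$, and eliminating it in reverse order, is the idea of \cite{DY}, which was refined in \cite{GLW}.

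Two changes make the argument short. The first concerns parity. The three earlier proofs pass to an eulerian graph and then keep track of the parallel edges created during the elimination. We instead reserve in advance, for each vertex of $A$ but the first, a path of length two along which one leftover edge can be continued. This removes the eulerian reduction, the parallel edges, and the Gallai--Edmonds theorem. The second change is to require that the $i$th vertex of $A$ miss fewer than $i$ vertices of $B$, whatever the size of $A$. One greedy count then produces the clique. Finally, the bound $5t$ is good enough that we need only the first and easiest of the Kempe chain arguments in \cite{GLW}.

\subsection{Notation}

We write $N_G(v)$ for the set of neighbors of $v$ in $G$. As in \cite{GLW}, $f_G(v|X)$ counts the vertices of $X\setminus\{v\}$ that are not adjacent to $v$ in $G$. A \emph{common neighbor} of a set $U$ is a vertex adjacent to every vertex of $U$; in particular, it does not belong to $U$. The complement of $H$ is denoted by $\overline H$. \emph{Splitting off} a path means replacing its edges by a single edge between its ends.

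Section~\ref{sec:dense} contains three short lemmas on dense graphs. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree}, and Theorem~\ref{thm:chromatic} in Section~\ref{sec:chromatic}.

\section{Strong clique immersions in dense graphs}\label{sec:dense}

The first lemma describes the configuration that we shall try to build.

\begin{lemma}\label{lem:greedy}
Let $z_1,\dots,z_t$ be distinct vertices of a graph $G$, and let $B$ be a set of at least $2t$ other vertices. If $f_G(z_i|B)<i$ for every $i$, then $G$ strongly immerses $K_t$.
\end{lemma}

\begin{proof}
Go through the pairs $i<j$ by decreasing $j$ and, for fixed $j$, by decreasing $i$. For each pair we choose a path $z_ivz_j$, with $v\in B$, whose edges have not been used before. When the pair $i<j$ is reached, we have used $t-j$ edges at $z_i$ and $t-i-1$ edges at $z_j$. So at most
\[
(i-1)+(j-1)+(t-j)+(t-i-1)<2t
\]
vertices of $B$ are unavailable, and a suitable $v$ exists.
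\end{proof}

The next lemma is due to Dvo\v{r}\'ak and Yepremyan \cite[Lemma~6]{DY}. We include a direct proof.

\begin{lemma}\label{lem:multipartite}
A complete multipartite graph with minimum degree at least $t$ strongly immerses $K_t$.
\end{lemma}

\begin{proof}
Take any set $T$ of $t$ vertices as the branch vertices, and join those in different parts by edges. Suppose that a part $C$ meets $T$ in $u_1,\dots,u_c$. At least $t$ vertices lie outside $C$, and exactly $t-c$ of them are in $T$, so there are distinct vertices $v_1,\dots,v_c$ outside $C\cup T$. Join $u_i$ to $u_j$ by the path $u_iv_{i+j}u_j$, with indices modulo $c$. These paths are edge-disjoint. Each of their edges has exactly one end in $T$, and that end is in $C$, so paths chosen for different parts share no edge.
\end{proof}

Our third lemma, a variant of \cite[Lemma~8]{DY}, says what we gain when a set of vertices cannot be divided into non-adjacent pairs. It uses Tutte's theorem \cite{Tutte}: \emph{if a graph $F$ has no perfect matching, then for some $S\subseteq V(F)$ the graph $F-S$ has more than $|S|$ components of odd order.}

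\begin{lemma}\label{lem:tutte}
Let $H$ be a graph of even order $n$ that does not strongly immerse $K_t$. If $\overline H$ has no perfect matching, then there is a set $W\subseteq V(H)$ with $1\le |W|<t$ such that every nonempty $U\subseteq W$ has more than $n-|W|-|U|$ common neighbors in $H$.
\end{lemma}

\begin{proof}
Apply Tutte's theorem to $\overline H$ to obtain $S$. Since $n$ is even, the number of odd components of $\overline H-S$ has the parity of $|S|$, and so is at least $|S|+2$. Let $L$ be the vertex set of a largest component of $\overline H-S$, and let $W$ consist of the vertices of all the other components. Vertices in different components are adjacent in $H$. Hence $H$ has a complete multipartite subgraph of minimum degree $|W|$, and $|W|<t$ by Lemma~\ref{lem:multipartite}.

There are at least $|S|+1$ components inside $W$, and $U$ meets at most $|U|$ of them. Every vertex in a component that misses $U$ is a common neighbor of $U$. So $U$ has at least $|L|+|S|+1-|U|=n-|W|-|U|+1$ common neighbors.
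\end{proof}

\section{Strong clique immersions from minimum degree}\label{sec:degree}

We prove Theorem~\ref{thm:degree} in a slightly stronger form, suited to induction.

\begin{lemma}\label{lem:main}
Let $G$ be a graph in which one vertex $z_1$ has degree at least $5t-1$ and all other vertices have degree at least $5t$. Then $G$ strongly immerses $K_t$.
\end{lemma}

In outline, we build as much as we can of the configuration in Lemma~\ref{lem:greedy}, obtaining vertices $z_1,\dots,z_p$. We then eliminate $z_p,\dots,z_1$ by splitting off paths. Any obstacle would let us extend the configuration, so the elimination succeeds and leaves a smaller counterexample.

\begin{proof}
Fix $t$, and let $G=(V,E)$ be a counterexample with $|V|$ minimum. Put $b(p)=5t-2p$ for $1\le p<t$, and $b(t)=2t$. For $1\le p\le t$, a \emph{staircase of length $p$} consists of distinct vertices $z_1,\dots,z_p$, starting with the given vertex $z_1$, and a set $B$ of at least $b(p)$ other vertices, such that
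\begin{enumerate}[label=(\roman*)]
\item\label{st:1} for $2\le i\le p$, the vertex $z_i$ has a neighbor $z_i'\in\{z_1,\dots,z_{i-1}\}$; and
\item\label{st:2} for $1\le i\le p$, we have $f_G(z_i|B)<i$.
\end{enumerate}
The vertex $z_1$ and the set $N_G(z_1)$ form a staircase of length $1$, and by Lemma~\ref{lem:greedy} there is none of length $t$. Choose a staircase of maximum length $p<t$, and discard vertices of $B$ until $|B|=5t-2p$. Let $A=\{z_1,\dots,z_p\}$ and $\Aa=V\setminus A$.

Every vertex of $A$ has at least $(5t-1)-(p-1)-(5t-2p)=p$ neighbors outside $A\cup B$. We can therefore fix \emph{distinct} vertices $y_2,\dots,y_p\notin A\cup B$ with $y_i$ adjacent to $z_i'$. The path $z_iz_i'y_i$ is held in reserve for $z_i$.

We now remove all edges between $A$ and $\Aa$ by performing steps $p,p-1,\dots,1$, in this order. The letter $G$ always refers to the original graph. Just before step $i$, let $H_i$ be the current graph induced on $\Aa$, and let $X_i$ be the set of vertices of $\Aa$ still adjacent to $z_i$. Let $H_0$ be the graph induced on $\Aa$ after step $1$. Step $i$ has two parts.
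\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $|X_i|$ is even, put $X_i'=X_i$. Otherwise remove one edge $x_iz_i$ as follows, and put $X_i'=X_i\setminus\{x_i\}$.
\begin{itemize}
\item If $i\ge2$, choose $x_i\in X_i\cap B$ not adjacent to $y_i$ in $H_i$, and split off the path $x_iz_iz_i'y_i$.
\item If $i=1$, choose any $x_1\in X_1$ and delete the edge $x_1z_1$.
\end{itemize}
\item\label{S2} Choose a perfect matching of the complement of $H_i[X_i']$, and split off the path $uz_iv$ for every edge $uv$ of the matching.
\end{enumerate}
Step $j$ creates edges only inside $\Aa$, and removes only edges at $z_j$ and possibly the edge $z_j'y_j$. In particular, the path $z_iz_i'y_i$ is still intact at step $i$. If steps $p,\dots,i+1$ have been performed, then the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} \emph{$H_i$ is simple and is strongly immersed in $G$.} Indeed, step $j$ joins only pairs that are non-adjacent in $H_j$, and it joins no pair twice because $x_j\notin X_j'$. The paths split off are edge-disjoint paths of $G$ with all internal vertices in $A$.
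\item\label{b} \emph{Each vertex is incident with at most $p-i+1$ edges of $H_i$ that are not in $G$.} Indeed, step $j$ gives at most two new edges to $y_j$ and at most one to any other vertex, and the vertices $y_j$ are distinct.
\item\label{c} \emph{If $i\ge1$, then $|B\setminus X_i|\le i-1$.} This follows from \ref{st:2}: as no $y_j$ lies in $B$, no edge between $z_i$ and $B$ has yet been removed.
\end{enumerate}

In the next two claims, $1\le i\le p$, and we assume that steps $p,\dots,i+1$ have been performed. The first claim is where we use the maximality of $p$.

\begin{claim}\label{cl:maximal}
Let $U\subseteq\Aa$, with $1\le|U|\le t-p$, be a set of vertices each having a neighbor in $A$ in the graph $G$. Let $B'\subseteq B\setminus U$ satisfy $|B'|\ge b(p+|U|)$. Then some vertex of $B'\cap X_i$ is not a common neighbor of $U$ in $H_i$.
\end{claim}

\begin{cproof}
Suppose not, and let $u\in U$. In $G$, the vertex $u$ is adjacent to all but at most $p-i+1$ vertices of $B'\cap X_i$, by \ref{b}. Together with \ref{c}, this gives
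\[
f_G(u|B')\le (p-i+1)+(i-1)=p .
\]
So appending the vertices of $U$ to $z_1,\dots,z_p$, and replacing $B$ by $B'$, produces a staircase of length $p+|U|$. This contradicts the choice of $p$.
\end{cproof}

\begin{claim}\label{cl:step}
Step $i$ can be performed.
\end{claim}

\begin{cproof}
For $i\ge2$, Claim~\ref{cl:maximal} with $U=\{y_i\}$ and $B'=B$ provides the vertex $x_i$ required in \ref{S1}. So \ref{S1} can be performed, and $|X_i'|$ is even.

Suppose that the matching required in \ref{S2} does not exist. By \ref{a}, the graph $H_i[X_i']$ does not strongly immerse $K_t$, so Lemma~\ref{lem:tutte} gives a set $W\subseteq X_i'$ with $1\le|W|<t$. Choose $U\subseteq W$ with $|U|=\min(|W|,t-p)$. Every vertex of $U$ is adjacent to $z_i$ in $G$.

Obtain $B'$ from $B$ by deleting the vertices of $X_i$ that are not common neighbors of $U$ in $H_i$. Then $B'\cap U=\emptyset$. By Lemma~\ref{lem:tutte} we have deleted at most $|W|+|U|-1$ vertices of $X_i'$, and possibly $x_i$, so
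\[
|B'|\ge 5t-2p-|W|-|U| .
\]
If $p+|U|<t$, then $U=W$ and the right-hand side equals $b(p+|U|)$. If $p+|U|=t$, then it equals $4t-p-|W|>2t=b(t)$. In both cases $U$ and $B'$ contradict Claim~\ref{cl:maximal}.
\end{cproof}

Thus all $p$ steps can be performed, after which no edge joins $A$ to $\Aa$. Splitting off a path does not change the degrees of its ends. So every vertex of $H_0$ has the same degree as in $G$, except that $x_1$, if defined, has lost one edge. As $z_1\notin\Aa$ and $\Aa\supseteq B\ne\emptyset$, the graph $H_0$ satisfies the hypothesis of the lemma. It has fewer vertices than $G$, and hence strongly immerses $K_t$. By \ref{a}, so does $G$, a contradiction. This proves Lemma~\ref{lem:main}, and with it Theorem~\ref{thm:degree}.
\end{proof}

\section{Strong clique immersions from the chromatic number}\label{sec:chromatic}

It remains to deduce Theorem~\ref{thm:chromatic}. A vertex of degree less than $5t$ in a critical graph sees many colors exactly once, and Kempe chains join the neighbors having these colors. This use of Kempe chains goes back to \cite{AL}, and appears in the present form in \cite[Section~4]{GLW}.

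\begin{proof}[Proof of Theorem~\ref{thm:chromatic}]
Let $G$ be a counterexample with as few vertices as possible. By Theorem~\ref{thm:degree}, some vertex $v$ has degree at most $5t-1$. By minimality, $G-v$ has a proper coloring with $3t-1$ colors. In any such coloring every color appears on $N_G(v)$, since otherwise the coloring would extend to $G$.

Fix one such coloring, and let $s$ be the number of colors appearing exactly once on $N_G(v)$. Then
\[
s+2(3t-1-s)\le |N_G(v)|\le 5t-1,
\]
so $s\ge t-1$. After renaming colors, there are vertices $x_1,\dots,x_{t-1}$ such that $x_i$ is the only neighbor of $v$ with color $i$.

For $1\le i<j\le t-1$, consider the subgraph of $G-v$ induced by colors $i$ and $j$. The component containing $x_i$ also contains $x_j$, since otherwise exchanging the two colors on that component would remove color $i$ from $N_G(v)$. So there is a path $P_{ij}$ from $x_i$ to $x_j$ in $G-v$ using only colors $i$ and $j$.

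The colors at the ends of an edge of $P_{ij}$ determine the pair $\{i,j\}$, so these paths are edge-disjoint. Moreover, $P_{ij}$ contains neither $v$ nor any $x_k$ with $k\ne i,j$. Together with the edges $vx_1,\dots,vx_{t-1}$, the paths therefore form a strong immersion of $K_t$ with branch vertices $v,x_1,\dots,x_{t-1}$, a contradiction.
\end{proof}

\end{document}
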